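\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,natbib,a4wide}

\newcommand{\iu}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Maximum likelihood estimation of long-memory processes under renewal sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Long-memory models are commonly fitted to irregular or incomplete records by maximizing the exact Gaussian likelihood. We provide the limit theory of this estimator for observations taken at renewal times. For Gaussian processes with long, short or negative memory it is consistent, asymptotically normal and efficient. The gaps between observations need neither a finite mean nor a positive lower bound, so Poisson sampling is included. For L\'evy-driven moving averages the estimator is consistent, and it is asymptotically normal if the gaps are bounded below. The results cover fractionally integrated CARMA processes, as well as ARFIMA series with randomly missing values. They rest on a central limit theorem for the integrated periodogram of the whitened sample.
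\end{abstract}

\section{Introduction}

Stationary processes whose spectral density has a pole at the origin are a standard description of persistence in hydrology, climatology, finance and network traffic \citep{Beran}. In continuous time the main parametric examples are the fractionally integrated CARMA processes, driven by Brownian motion or by a L\'evy process \citep{BM,TC}. The records to which such models are fitted are often irregular, because instruments fail or measurements are only possible at random times. The usual response is to maximize the exact Gaussian likelihood, which can be evaluated at any set of times, and to read standard errors off its Hessian \citep{PC,TC,Kelly}. This raises the question whether the resulting estimator is $\sqrt n$-consistent, asymptotically normal and efficient under long memory.

For equidistant data the answer is classical. \citet{FT} and \citet{GS} treat the Whittle estimator, and \citet{Dahlhaus} proves that the Gaussian maximum likelihood estimator is efficient. Extensions are due to \citet{LRR}, \citet{CGLL}, \citet{CM} and \citet{TYZ}. These proofs depend on the Toeplitz structure of the covariance matrix. \citet{TC} compute the likelihood of fractionally integrated CARMA models at arbitrary times, but to our knowledge their limit theorem also needs equal spacing. The likelihood theory for irregular data concerns short memory \citep{Robinson,Dunsmuir,MM,Bachoc14}. Its general form, surveyed by \citet{Bachoc20}, assumes integrable covariances and a minimum distance between observations; \citet{Bachoc18} dispenses with the minimum distance when there is measurement noise. For randomly sampled long-memory processes there are results on second-order properties \citep{PRV}, on limit theorems such as that for the sample mean \citep{OP25,OP26}, and on the consistency of a local Whittle estimator \citep{OPR}. We know of no asymptotic normality or efficiency theorem for the exact likelihood in this setting.

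In this paper we answer the question for renewal sampling. We follow the plan by which \citet{BFS}, building on \citet{LM}, analyze Whittle estimation for CARMA processes. They write the estimating function as an integrated periodogram at the renewal times, approximate it by terms that involve finitely many consecutive gaps, and rely on the randomness of the gaps to exclude aliasing. Their estimates use exponential mixing, which long memory rules out. We apply the plan to the periodogram of the whitened sample, whose integrals give the exact score. Two estimates replace mixing. The first bounds the mean of this periodogram near zero and infinity, for any set of times. The second shows that whitening is nearly block diagonal in terms of the driving noise, however slowly the correlations decay. The results are stated in Section~\ref{sec:main}. Section~\ref{sec:periodogram} proves the central limit theorem for the integrated periodogram, and Section~\ref{sec:estimator} deduces the behavior of the estimator. Section~\ref{sec:conclusion} discusses the scope of the results. Auxiliary proofs are collected in the Appendix.

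\section{Main definitions and results}\label{sec:main}

Let $L$ be a two-sided L\'evy process with $\E L(1)=0$, $\E L(1)^2=1$ and finite fourth cumulant $c_4=\E L(1)^4-3$. Then $c_4\ge0$, with equality exactly for Brownian motion. For $\mu\in\R$ and a real kernel $g\in L^2(\R)$ consider
\[
Y(t)=\mu+\int_{\R} g(t-s)\,dL(s),\qquad
f_0(u)=\frac1{2\pi}\Bigl|\int_\R e^{-\iu ut}g(t)\,dt\Bigr|^2 .
\]
The function $f_0$ is the spectral density of $Y$. Every stationary Gaussian process with a spectral density has this form in law. We observe the times $\tau_k=\nu_1+\dots+\nu_k$ for $k\le n$ and the vector $\mathbf Y=(Y(\tau_1),\dots,Y(\tau_n))^\top$. We put $\tau_0=0$.

Fix constants $C_0\ge1$ and $0\le\alpha<1<\kappa_1\le\kappa_2$. Let $\F$ be the class of even Borel functions $f:\R\setminus\{0\}\to(0,\infty)$ with
\begin{align}
f(u)/f(v)&\le C_0\max\{u/v,\,v/u\}^{\alpha}, && 0<u,v\le1,\label{low}\\
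C_0^{-1}(u/v)^{-\kappa_2}\le f(u)/f(v)&\le C_0\,(u/v)^{-\kappa_1}, && 1\le v\le u.\label{high}
\end{align}
Thus $f$ may behave like $|u|^{-2d}$ at the origin, for any $|d|<1/2$ if $\alpha$ is chosen suitably. Each condition has the form $f(u)\le c(u,v)f(v)$. Hence $\F$ is closed under positive multiples, sums, geometric means $f^{1-t}\tilde f^{\,t}$, and pointwise finite countable suprema. With $\lambda(u)=1+|\log|u||$, every $f\in\F$ satisfies
\begin{equation}\label{envelope}
f(u)\le C_0f(1)\min\{|u|^{-\alpha},|u|^{-\kappa_1}\},\qquad |\log(f(u)/f(1))|\le C\lambda(u).
\end{equation}

The model is a family $(f_\theta)_{\theta\in\Theta}$ of spectral densities with covariance functions $\gamma_\theta(t)=\int e^{\iu tu}f_\theta(u)\,du$. We work under the following hypotheses.
\begin{enumerate}[label=(\textbf{H\arabic*})]
\item\label{H1} Either $L$ is Brownian motion, or $|g(t)|\le C(1+|t|)^{-c}$ for some $c>1/2$.
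\item\label{H2} The gaps $\nu_k$ are positive, i.i.d.\ with law $F$, and independent of $L$. Moreover $\E\nu_1^{-\eta}<\infty$ for some $\eta>0$.
\item\label{H3} The set $\Theta\subset\R^r$ is compact, and $f_0=f_{\theta_0}$ for an interior point $\theta_0$. On an open neighborhood of $\Theta$ we have $f_\theta\in\F$, the map $\theta\mapsto f_\theta(u)$ is smooth, and $|\partial^\beta_\theta\log f_\theta(u)|\le C_\beta\lambda(u)$ for all multi-indices $\beta\ne0$. The functions $h_i=\partial_i\log f_{\theta_0}$ are continuous on $\R\setminus\{0\}$.
\item\label{H4} (a) For each $\theta\in\Theta\setminus\{\theta_0\}$ there is $m\ge0$ with $\Pb(\gamma_\theta(\tau_m)\ne\gamma_{\theta_0}(\tau_m))>0$.

(b) For each $z\in\R^r\setminus\{0\}$ there is $m\ge0$ with $\Pb(z^\top\nabla_\theta\gamma_{\theta_0}(\tau_m)\ne0)>0$.
\end{enumerate}
The moment condition in \ref{H2} holds for every bounded density, and large gaps are unrestricted. The anti-aliasing condition \ref{H4} is necessary. If (a) fails, two parameters give the same covariance matrix for all $n$. If (b) fails, the Gaussian Fisher information is singular for all $n$. When $0$ lies in the support of $F$, as for Poisson sampling, the supports of the $\tau_m$ together are dense in $[0,\infty)$. Then \ref{H4} only asks that $f_\theta\ne f_0$ for $\theta\neq\theta_0$ and that the $h_i$ be linearly independent.

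For an even integrable function $w$ define the real symmetric matrix
\[
\Sigma_n(w)=\Bigl(\int_\R e^{\iu(\tau_j-\tau_k)u}w(u)\,du\Bigr)_{j,k\le n}.
\]
It is linear and increasing in $w$, and positive definite for $w\in\F$. Up to an additive constant, minus twice the Gaussian log-likelihood, profiled over the unknown mean, is
\[
K_n(f)=\log\det\Sigma_n(f)+\min_{x\in\R}\,(\mathbf Y-x\one)^\top\Sigma_n(f)^{-1}(\mathbf Y-x\one).
\]
We write $K_n(\theta)=K_n(f_\theta)$ and let $\hat\theta_n$ be any measurable minimizer over $\Theta$.

\begin{proposition}\label{prop:cons}
Assume \ref{H1}--\ref{H3} and \ref{H4}(a). Then $\hat\theta_n\to\theta_0$ in probability, also conditionally on almost every sequence $\tau=(\tau_k)$.
\end{proposition}

If $L$ has jumps, asymptotic normality requires one more condition.
\begin{enumerate}[label=(\textbf{H\arabic*})]\setcounter{enumi}{4}
\item\label{H5} Either $L$ is Brownian motion, or $\nu_1\ge\rho_0$ almost surely for some $\rho_0>0$.
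\end{enumerate}
Put $\Sigma=\Sigma_n(f_0)$, $\Sigma_i=\Sigma_n(h_if_0)$, $\mathbf g(s)=(g(\tau_j-s))_{j\le n}$ and $d_{n,i}(s)=\mathbf g(s)^\top\Sigma^{-1}\Sigma_i\Sigma^{-1}\mathbf g(s)$. Define
\begin{equation}\label{WQ}
W_{ij}=\lim_{n\to\infty}\frac{\tr(\Sigma^{-1}\Sigma_i\Sigma^{-1}\Sigma_j)}{2n},\qquad
Q_{ij}=W_{ij}+\lim_{n\to\infty}\frac{c_4}{4n}\int_\R d_{n,i}(s)d_{n,j}(s)\,ds,
\end{equation}
where $Q=W$ if $c_4=0$. Let $N(T)=\max\{n:\tau_n\le T\}$.

\begin{theorem}\label{thm:main}
Assume \ref{H1}--\ref{H5}. The limits in \eqref{WQ} exist almost surely and are nonrandom, and $W$ is positive definite. Moreover,
\begin{align*}
\text{(i) }&\sqrt n\,(\hat\theta_n-\theta_0)\xrightarrow[n\to\infty]{d}\mathcal N(0,W^{-1}QW^{-1}),\\
\text{(ii) }&\sqrt{N(T)}\,(\hat\theta_{N(T)}-\theta_0)\xrightarrow[T\to\infty]{d}\mathcal N(0,W^{-1}QW^{-1}).
\end{align*}
Both statements also hold conditionally on almost every $\tau$. In addition, $(2n)^{-1}\nabla^2K_n(\hat\theta_n)\to W$ in probability.
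\end{theorem}

Let $\Pb_{n,\theta}$ be the law of the data when $Y$ is Gaussian with mean $\mu$ and spectral density $f_\theta$.

\begin{corollary}\label{cor:lan}
Let $L$ be Brownian motion and assume \ref{H2}--\ref{H4}. There are random vectors $\Delta_n\xrightarrow{d}\mathcal N(0,W)$ such that, under $\Pb_{n,\theta_0}$ and for every $z\in\R^r$,
\[
\log\frac{d\Pb_{n,\theta_0+z/\sqrt n}}{d\Pb_{n,\theta_0}}=z^\top\Delta_n-\tfrac12z^\top Wz+o_p(1),\qquad
\sqrt n(\hat\theta_n-\theta_0)=W^{-1}\Delta_n+o_p(1).
\]
Thus $\hat\theta_n$ is regular and attains the bound $W^{-1}$ of the convolution theorem, even among estimators that know $\mu$ and $F$.
\end{corollary}

We close the section with special cases. The fractionally integrated CARMA$(p,q)$ model is
\begin{equation}\label{carfima}
f_\theta(u)=\frac{\sigma^2}{2\pi}\,|u|^{-2d}\,\Bigl|\frac{b(\iu u)}{a(\iu u)}\Bigr|^2,\qquad \sigma>0,\quad |d|<\tfrac12 .
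\end{equation}
Here $a$ and $b$ are coprime monic real polynomials of degrees $p>q$ with all zeros in the open left half-plane. The parameter $\theta$ consists of $\sigma$, $d$ and the free coefficients.

\begin{corollary}\label{cor:carfima}
Let $\Theta$ be a compact set of such parameters with $\theta_0$ in its interior. Assume \ref{H2}, and let the support of $F$ have an accumulation point in $(0,\infty)$. Then \ref{H3} and \ref{H4} hold. In particular, the Gaussian maximum likelihood estimator is efficient for every bounded gap density. If the true memory parameter satisfies $d_0\geq0$, the causal kernel of the L\'evy-driven model satisfies \ref{H1}.
\end{corollary}

Condition \ref{H5} cannot simply be deleted. Take $c_4>0$, exponential gaps and $g(t)=\sigma e^{-t}1_{\{t\ge0\}}$, with $\sigma^2$ the only spectral parameter. The unconstrained estimator satisfies $\hat\sigma_n^2/\sigma_0^2=n^{-1}\sum_{k\le n}\xi_k^2+O_p(1/n)$, where the standardized innovations $\xi_2,\xi_3,\dots$ are i.i.d.\ and
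\[
\E[\xi_k^4\mid\nu_k]=3+c_4\int_0^{\nu_k}e^{-4t}dt\Big/\Bigl(\int_0^{\nu_k}e^{-2t}dt\Bigr)^2\sim\frac{c_4}{\nu_k}\qquad(\nu_k\to0).
\]
Hence $\xi_k^2$ has infinite variance, and $\sqrt n(\hat\sigma_n^2-\sigma_0^2)$ is not tight.

The condition can, however, be arranged. Keep an observation only if it comes at least $\rho_0$ after the last one kept. The retained times form a renewal sequence satisfying \ref{H5}, and they make up a positive fraction of the sample. In Corollary~\ref{cor:carfima}, \ref{H4} is preserved if $\rho_0$ lies below the accumulation point. This gives a $\sqrt n$-consistent and asymptotically normal estimator for the L\'evy-driven model \eqref{carfima} under Poisson sampling as well.

Finally, consider discrete time. Let $Y(t)=\mu+\sum_{s\in\Z}g(t-s)\varepsilon_s$ with $g\in\ell^2(\Z)$, where the $\varepsilon_s$ are i.i.d.\ with mean zero, variance one and finite fourth cumulant $c_4$. Let the gaps be integers. Frequencies now range over $[-\pi,\pi]$, the class $\F$ is defined by \eqref{low} for $0<u,v\le\pi$, and time integrals become sums.

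\begin{theorem}\label{thm:discrete}
In discrete time, Proposition~\ref{prop:cons} and Theorem~\ref{thm:main} hold without \ref{H1} and \ref{H5}. Corollary~\ref{cor:lan} holds for Gaussian noise.
\end{theorem}

If values are lost independently with a fixed probability less than one, the gaps are geometric and every lag occurs. Theorem~\ref{thm:discrete} then applies to ARFIMA models with $|d|<1/2$ under the same identifiability conditions as for complete data.

\section{Asymptotic normality of the integrated whitened periodogram}\label{sec:periodogram}

From now on we assume \ref{H1}--\ref{H3}. Since $K_n$ does not depend on $\mu$, we take $\mu=0$. We fix $\tau$ in a set of probability one on which countably many instances of the strong law of large numbers hold. The symbols $\E_\tau$, $o_p$ and $O_p$ refer to the conditional law. Constants never depend on $n$, but may depend on $\tau$ unless stated otherwise. We write $\|\cdot\|_l$ for the Schatten norms and $\|\cdot\|$ for operator and Hilbert space norms.

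Let $\mathbf e(u)=(e^{\iu\tau_ju})_{j\le n}$. For $f\in\F$ and a real even function $h$ with $hf$ integrable, put
\[
k_{n,f}(u)=f(u)\,\mathbf e(u)^*\Sigma_n(f)^{-1}\mathbf e(u),\qquad
A_{n,f}(h)=\Sigma_n(f)^{-1/2}\Sigma_n(hf)\Sigma_n(f)^{-1/2}.
\]
We omit $f$ when $f=f_0$. The \emph{whitened periodogram}
\[
I_n(u)=f_0(u)\,|\mathbf e(u)^*\Sigma^{-1}\mathbf Y|^2
\]
has conditional mean $k_n(u)$. With $\mathbf Z=\Sigma^{-1/2}\mathbf Y$ and $J(A)=\mathbf Z^\top A\mathbf Z-\tr A$,
\[
\int_\R h(u)\,(I_n(u)-k_n(u))\,du=J(A_n(h)).
\]
For $h=h_i$ this is twice the Gaussian score. Statistics of this kind are used in cosmology as optimal quadratic estimators \citep{Tegmark}.

We record three facts. First,
\begin{equation}\label{christoffel}
\int_\R k_{n,f}=n,\qquad k_{n,f}(u)=f(u)\max_{\pi}\frac{|\pi(u)|^2}{\int|\pi|^2f},
\end{equation}
where the maximum is over nonzero sums $\pi(u)=\sum_{j\le n}a_je^{\iu\tau_ju}$.

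Second, let $z_1,\dots,z_n$ be orthonormal eigenvectors of $A_{n,f}(h)$. The functions $f|z_j^\top\Sigma_n(f)^{-1/2}\mathbf e|^2$ are probability densities with sum $k_{n,f}$, and the eigenvalues are the means of $h$ under them. By Jensen's inequality,
\begin{equation}\label{jensen}
\|A_{n,f}(h)\|_l^l\le\int_\R|h|^lk_{n,f},\qquad l\ge1 .
\end{equation}

Third, for $0<\rho\le1$ let $S_\rho=\{j\le n:\nu_j\ge\rho\}$. The times indexed by $S_\rho$ are $\rho$-separated, and a superscript $\rho$ will mark objects built from these times only. By the inequality of \citet{MV}, for every interval $I$,
\begin{equation}\label{mv}
\Bigl|\int_I\Bigl|\sum_{j\in S_\rho}a_je^{\iu\tau_ju}\Bigr|^2du-|I|\sum_{j\in S_\rho}|a_j|^2\Bigr|\le\frac{2\pi}{\rho}\sum_{j\in S_\rho}|a_j|^2 .
\end{equation}
Taking $I=[1/\rho,(1+4\pi)/\rho]$ and using \eqref{high}, we get
\begin{equation}\label{eig}
\Sigma_n^\rho(f)\succeq c\,\rho^{-1}f(1/\rho)\,\Id,\qquad f\in\F,
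\end{equation}
with $c>0$ depending only on $C_0$ and $\kappa_2$. Bounds of this type for separated points are well known \citep{BF}.

The first lemma controls the mean of the whitened periodogram. The duality argument in its first half is of the kind used for leverage functions by \citet{Avron}.

\begin{lemma}\label{lem:mean}
There are $\delta,C>0$, depending only on $C_0,\alpha,\kappa_1,\kappa_2,\eta$, such that for all positive gaps, all $n$ and all $f\in\F$,
\[
\int_\R e^{\delta\lambda(u)}k_{n,f}(u)\,du\le C\sum_{j=1}^n(1+\nu_j^{-\eta}).
\]
\end{lemma}

\begin{proof}
Fix $0<\delta<\min\{1-\alpha,(\kappa_1-1)/2,\eta/2\}$. Since $k_{n,f}$ is unchanged when $f$ is rescaled, we may assume $f(1)=1$.

We begin with $|u|\le1$. Let $\chi$ be the convolution of the indicator of $\bigcup_{j\le n}[\tau_j-1,\tau_j+1]$ with a fixed smooth probability density on $[-1,1]$. Then $\chi(\tau_j)=1$ for all $j\le n$. By Plancherel's theorem,
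\[
\int_\R|\hat\chi(v)|^2(1+|v|)^{\kappa_2}dv\le Cn .
\]
Fourier inversion gives $\pi(u)=(2\pi)^{-1}\int\hat\chi(v)\pi(u+v)\,dv$ for each sum $\pi$ in \eqref{christoffel}. The Cauchy--Schwarz inequality therefore yields
\[
k_{n,f}(u)\le\int_\R|\hat\chi(v)|^2\frac{f(u)}{f(u+v)}\,dv .
\]
Distinguishing the cases $|u+v|\le1$ and $|u+v|>1$ in \eqref{low} and \eqref{high}, we find
\[
\frac{f(u)}{f(u+v)}\le C\bigl(|u|^{-\alpha}+|u+v|^{-\alpha}\bigr)(1+|v|)^{\kappa_2},\qquad|u|\le1 .
\]
As $\alpha+\delta<1$, the integral of $|u|^{-\delta}(|u|^{-\alpha}+|u+v|^{-\alpha})$ over $|u|\le1$ is bounded uniformly in $v$. Hence $\int_{|u|\le1}|u|^{-\delta}k_{n,f}\le Cn$.

Now let $R\ge1$ and $\rho=R^{-1/2}$. By \eqref{high}, $\int_{|u|>R}f\le C\rho^{-1}f(1/\rho)(R\rho)^{1-\kappa_1}$. Together with \eqref{eig} this gives
\[
\int_{|u|>R}k^\rho_{n,f}\le Cn(R\rho)^{1-\kappa_1}.
\]
By \eqref{christoffel}, the difference $k_{n,f}-k^\rho_{n,f}$ is nonnegative and has integral $n-|S_\rho|\le\rho^\eta\sum_j\nu_j^{-\eta}$. Therefore
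\[
\int_{|u|>R}k_{n,f}\le CnR^{-(\kappa_1-1)/2}+R^{-\eta/2}\sum_{j\le n}\nu_j^{-\eta}.
\]
Integrating against $R^{\delta-1}dR$ on $[1,\infty)$ bounds $\int_{|u|>1}|u|^\delta k_{n,f}$ and completes the proof.
\end{proof}

By \ref{H2} and the strong law,
\begin{equation}\label{expmom}
\sup_{f\in\F}\int_\R e^{\delta\lambda}k_{n,f}\le Cn .
\end{equation}
The next lemma turns a discrepancy at a single lag of the renewal sequence into information of order $n$.

\begin{lemma}\label{lem:alias}
Let $m\ge0$ and $\epsilon,M>0$. There is a nonrandom $C$ with the following property. If $f\in\F$, $f(1)\le M$, and $h$ is real and even with $\int h^2f\le M$, then $\Gamma(t)=\int e^{\iu tu}h(u)f(u)\,du$ satisfies
\[
\E|\Gamma(\tau_m)|\le\epsilon+C\liminf_{n\to\infty}n^{-1/2}\|A_{n,f}(h)\|_2 .
\]
\end{lemma}

\begin{proof}
We work in $L^2(f\,du)$. Let $e_j(u)=e^{\iu\tau_ju}$, let $P$ be the orthogonal projection onto the span of $e_1,\dots,e_n$, and let $A=PhP$. Then $\|A\|_2=\|A_{n,f}(h)\|_2$. Also $\|Ae_j\|=\|P(he_j)\|\le\sqrt M$ for $j\le n$.

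Put $D=\{1/R\le|u|\le R\}$. For $j\le n-m$ we split $e_j=e_j1_D+e_j1_{D^c}$ and obtain
\[
|\Gamma(\tau_{j+m}-\tau_j)|=|\langle Ae_{j+m},e_j\rangle|\le\Bigl(\int f\Bigr)^{1/2}\|A(e_j1_D)\|+\Bigl(M\int_{D^c}f\Bigr)^{1/2}.
\]
By \eqref{envelope}, $\int f$ and $\sup|\Gamma|$ are bounded uniformly in $f$ and $h$. For the same reason we can fix $R$ so that the last term is always at most $\epsilon/2$. Next fix a rational $\rho$ so that $\Pb(\nu_1<\rho)\sup|\Gamma|\le\epsilon/2$ for all $f$ and $h$.

Since $f$ is uniformly bounded on $D$, \eqref{mv} shows that the map $a\mapsto\sum_{j\in S_\rho}a_je_j1_D$ has uniformly bounded norm. Hence $\sum_{j\in S_\rho}\|A(e_j1_D)\|^2\le C\|A\|_2^2$. Averaging over $j$ gives
\[
\frac1n\sum_{j\le n-m}|\Gamma(\tau_{j+m}-\tau_j)|\le Cn^{-1/2}\|A\|_2+\epsilon+o(1).
\]
The empirical law of the lags $\tau_{j+m}-\tau_j$ converges weakly to the law of $\tau_m$. As $\Gamma$ is bounded and continuous, the left side tends to $\E|\Gamma(\tau_m)|$.
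\end{proof}

We now express the statistics through the driving noise. The components of $\phi=\Sigma^{-1/2}\mathbf g$ form an orthonormal basis of the span of the functions $g_j=g(\tau_j-\cdot)$, $j\le n$, in $L^2(\R)$. Moreover $\mathbf Z=\int\phi\,dL$. We identify a symmetric $n\times n$ matrix $A$ with the integral operator with kernel $A(s,t)=\phi(s)^\top A\phi(t)$. The identity matrix becomes the projection $P_n$ onto the span of the $g_j$. By Plancherel's theorem,
\[
A_n(h)=P_nM_hP_n,
\]
where $M_h$ is the Fourier multiplier with symbol $h$.

The definition of $J$ extends linearly to all operators $A=\sum_ja_j\psi_j\otimes\psi_j$ of finite rank, by $J(A)=\sum_ja_j\{(\int\psi_j\,dL)^2-\|\psi_j\|^2\}$. When $c_4>0$ we take the $\psi_j$ bounded. The joint fourth cumulant of the variables $\int\psi_j\,dL$, $j\le4$, is $c_4\int\psi_1\psi_2\psi_3\psi_4$. Hence
\begin{equation}\label{var}
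\E_\tau J(A)^2=2\|A\|_2^2+c_4\int_\R A(s,s)^2ds .
\end{equation}
We shall also use that $\E_\tau|\mathbf Z^\top A\mathbf Z|\le\|A\|_1$ for symmetric matrices $A$.

\begin{lemma}\label{lem:var}
(i) Under \ref{H5}, $\E_\tau J(A)^2\le C\|A\|_2^2$ for all symmetric $n\times n$ matrices $A$.

(ii) Without \ref{H5}, $J(B_n)=o_p(n)$ for any symmetric $n\times n$ matrices $B_n$, depending only on $\tau$, with $\sup_n\|B_n\|<\infty$.
\end{lemma}

\begin{proof}
For $c_4=0$ both claims follow from \eqref{var}, so let $c_4>0$. By \eqref{eig} and \ref{H1}, the projection $P_n^\rho$ onto the span of $\{g_j:j\in S_\rho\}$ satisfies
\begin{equation}\label{diag}
P_n^\rho(s,s)\le C_\rho\sum_{j\in S_\rho}g(\tau_j-s)^2\le C_\rho'
\end{equation}
with nonrandom constants. If $A=P_n^\rho AP_n^\rho$, then $A(s,s)^2\le P_n^\rho(s,s)\int A(s,t)^2dt$. So \eqref{var} gives $\E_\tau J(A)^2\le C\|A\|_2^2$. Taking $\rho=\min\{\rho_0,1\}$ proves (i).

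In (ii), this bound shows $J(P_n^\rho B_nP_n^\rho)=O_p(\sqrt n)$ for fixed $\rho$. The remainder $B_n-P_n^\rho B_nP_n^\rho$ has bounded norm and rank at most $2(n-|S_\rho|)$. Hence $\limsup_n\E_\tau|J(B_n)|/n\le C\,\Pb(\nu_1<\rho)$, with $C$ independent of $\rho$. Let $\rho\to0$.
\end{proof}

Next comes the approximation by terms of finite range. Fix $m\ge1$ and let $T_i=(\tau_{(i-1)m},\tau_{im}]$. Let $P^{(i)}$ be the projection onto the span of the $m$ functions $g_j$ with $\tau_j\in T_i$. Define
\[
\tilde P^{(i)}=1_{T_i}P^{(i)}1_{T_i},\qquad\tilde P_{n,m}=\sum_{i\le n/m}\tilde P^{(i)} .
\]
Up to a translation, $\tilde P^{(i)}$ depends only on the $m$ gaps that make up $T_i$.

\begin{lemma}\label{lem:block}
There are nonrandom $\epsilon_m\to0$ with $\limsup_{n}n^{-1}\|P_n-\tilde P_{n,m}\|_2^2\le\epsilon_m$.
\end{lemma}

\begin{proof}
Put $t_i=\int_{T_i^c}P^{(i)}(s,s)\,ds=\|1_{T_i^c}P^{(i)}\|_2^2$. These variables are i.i.d.\ and lie in $[0,m]$. For $i\le n/m$ we have $P_n\succeq P^{(i)}$ and $\tilde P^{(i)}\succeq0$, so
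\[
\tr(P_n\tilde P^{(i)})\ge\tr(P^{(i)}\tilde P^{(i)})=\|\tilde P^{(i)}\|_2^2\ge m-2t_i .
\]
The blocks act on disjoint intervals, so $\|\tilde P_{n,m}\|_2^2\le n$. Expanding the square gives
\[
\|P_n-\tilde P_{n,m}\|_2^2\le2m+4\sum_{i\le n/m}t_i .
\]
We may therefore take $\epsilon_m=4\E t_1/m$.

Let $G(t)=\int_{|x|\ge t}g(x)^2dx$. Deleting the indices with $\nu_j<\rho$ lowers $t_1$ by at most their number. For the remaining indices, the first inequality in \eqref{diag} applies, since it uses only \eqref{eig}. Thus
\[
t_1\le\#\{j\le m:\nu_j<\rho\}+C_\rho\sum_{j=1}^m\bigl(G(\tau_j)+G(\tau_m-\tau_j)\bigr).
\]
Since $\tau_j\to\infty$, we have $\E G(\tau_j)\to0$. Hence $\limsup_m\E t_1/m\le\Pb(\nu_1<\rho)$ for every $\rho$.
\end{proof}

\begin{lemma}\label{lem:clt}
Assume \ref{H5}. Let $h$ be real, even and continuous on $\R\setminus\{0\}$, with $|h|\le C\lambda$. For almost every $\tau$ the limits
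\[
w(h)=\lim_n\frac1n\|A_n(h)\|_2^2,\qquad v(h)=\lim_n\frac{c_4}n\int_\R A_n(h)(s,s)^2ds
\]
exist and are nonrandom, and conditionally on $\tau$,
\[
n^{-1/2}J(A_n(h))\xrightarrow{d}\mathcal N(0,2w(h)+v(h)).
\]
\end{lemma}

\begin{proof}
Suppose first that $h$ is smooth with compact support. Then $M_h$ is convolution with a Schwartz function $\psi$. Write $\tilde P=\tilde P_{n,m}$ and
\[
\tilde A^{(i)}=\tilde P^{(i)}M_h\tilde P^{(i)},\qquad\tilde A_{n,m}=\sum_{i\le n/m}\tilde A^{(i)} .
\]
Since $P_n$ and $\tilde P$ are contractions,
\[
\|A_n(h)-\tilde PM_h\tilde P\|_2\le2\|h\|_\infty\|P_n-\tilde P\|_2 .
\]
Two points in different blocks lie on opposite sides of one of at most $n/m$ block boundaries. Therefore
\[
\|\tilde PM_h\tilde P-\tilde A_{n,m}\|_2^2\le\sum_{i\ne i'\le n/m}\|1_{T_i}M_h1_{T_{i'}}\|_2^2\le\frac nm\int_\R|t|\psi(t)^2dt .
\]

If $c_4>0$ we must also compare the diagonals. Let $p_s=P_n(s,\cdot)$ and $\tilde p_s=\tilde P(s,\cdot)$. By \ref{H5} and \eqref{diag}, both have norm bounded by a nonrandom constant. We have $A_n(h)(s,s)=\langle M_hp_s,p_s\rangle$ and $\tilde A_{n,m}(s,s)=\langle M_h\tilde p_s,\tilde p_s\rangle$. Hence
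\[
\int_\R\bigl(A_n(h)(s,s)-\tilde A_{n,m}(s,s)\bigr)^2ds\le C\int_\R\|p_s-\tilde p_s\|^2ds=C\|P_n-\tilde P\|_2^2 .
\]
Now \eqref{var} and Lemma~\ref{lem:block} give
\begin{equation}\label{approx}
\limsup_{n\to\infty}\frac1n\,\E_\tau J\bigl(A_n(h)-\tilde A_{n,m}\bigr)^2\le C\Bigl(\epsilon_m+\frac1m\Bigr).
\end{equation}

The variable $X_i=J(\tilde A^{(i)})$ depends only on the increments of $L$ in $T_i$. Given $\tau$, the $X_i$ are therefore independent and centered. The conditional law of $X_i$ is a fixed function of the gaps in block $i$, and $\E X_1^2\le Cm$ by the bounds above. Both terms in \eqref{var} are additive over the blocks. By the strong law, the two limits in the lemma exist and are nonrandom when $A_n(h)$ is replaced by $\tilde A_{n,m}$. The strong law applied to $\E_\tau[X_i^21_{\{|X_i|>K\}}]$, $K=1,2,\dots$, yields Lindeberg's condition. So the lemma holds for $\tilde A_{n,m}$.

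The square roots of the two terms in \eqref{var} are seminorms, and by \eqref{approx} the approximation error is small in both. Letting $m\to\infty$ shows that $w(h)$ and $v(h)$ exist and are nonrandom. The central limit theorem passes to $A_n(h)$ by Proposition 6.3.9 of \citet{BD}.

For general $h$, choose smooth even functions $h_R$ of compact support such that $|h_R|\le C\lambda$ uniformly in $R$, and $|h-h_R|\le1/R$ on $\{\lambda\le R\}$. Lemma~\ref{lem:var}(i), \eqref{jensen} and \eqref{expmom} give
\[
\frac1n\,\E_\tau J(A_n(h-h_R))^2\le\frac Cn\int_\R(h-h_R)^2k_n\le C\Bigl(R^{-2}+\sup_{x\ge R}x^2e^{-\delta x}\Bigr).
\]
The same passage to the limit, now as $R\to\infty$, finishes the proof.
\end{proof}

\section{Asymptotic normality of the estimator}\label{sec:estimator}

The quadratic part of $K_n(f)$ equals $\mathbf Y^\top\Omega(f)\mathbf Y$, where
\[
\Omega(f)=\Sigma_n(f)^{-1/2}\,\Pi_f\,\Sigma_n(f)^{-1/2}
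\]
and $\Pi_f$ is the orthogonal projection onto the complement of $\Sigma_n(f)^{-1/2}\one$. By its definition as a minimum, this part decreases when $f$ increases.

For $f,\tilde f\in\F$ put $f_{[t]}=f^{1-t}\tilde f^{\,t}\in\F$. Differentiation under the integral is justified by \eqref{envelope}, and gives
\begin{equation}\label{logdet}
\log\det\Sigma_n(\tilde f)-\log\det\Sigma_n(f)=\int_0^1\!\!\int_\R\log(\tilde f/f)\,k_{n,f_{[t]}}\,du\,dt .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:cons}]
We use the covering argument of \citet{Wald}. By compactness, it suffices to find for each $\theta_1\in\Theta\setminus\{\theta_0\}$ a ball $U$ around $\theta_1$ such that $\inf_UK_n>K_n(\theta_0)$ with conditional probability tending to one. Let $U$ have small radius $\epsilon$, and put
\[
\bar f=\epsilon f_0+\sup_{\theta\in U}f_\theta\in\F .
\]
For $\theta\in U$, \ref{H3} and \eqref{envelope} give
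\[
0\le\log(\bar f/f_\theta)\le C\epsilon\lambda+\log(1+\epsilon e^{C\lambda})\le C'\epsilon^{\zeta}e^{\delta\lambda},\qquad\zeta=\min\{1,\delta/C\},
\]
where we used $\log(1+x)\le x^\zeta/\zeta$. By \eqref{logdet}, \eqref{expmom} and the monotonicity of the quadratic part,
\begin{equation}\label{wald}
\inf_{\theta\in U}K_n(\theta)\ge K_n(\bar f)-C_1\epsilon^\zeta n,
\end{equation}
with $C_1$ independent of $\epsilon$.

The matrix $B=\Sigma^{1/2}\Sigma_n(\bar f)^{-1}\Sigma^{1/2}$ has eigenvalues $x_1,\dots,x_n\in(0,1/\epsilon]$. Profiling out the mean changes $\mathbf Z^\top B\mathbf Z$ and $\mathbf Z^\top\mathbf Z$ by forms of rank one and bounded norm, which are $O_p(1)$. Lemma~\ref{lem:var}(ii) therefore yields
\begin{equation}\label{kl}
K_n(\bar f)-K_n(f_0)=\sum_{j=1}^n(x_j-1-\log x_j)+o_p(n)\ge\frac12\sum_{j=1}^n\Bigl(\frac{1-x_j}{1+x_j}\Bigr)^2+o_p(n).
\end{equation}
The last sum equals $\|A_{n,f}(h)\|_2^2$ for $f=\bar f+f_0$ and $h=(\bar f-f_0)/f$.

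As $\epsilon\to0$, dominated convergence gives $hf\to f_{\theta_1}-f_0$ in $L^1$. So the function $\Gamma$ of Lemma~\ref{lem:alias} tends uniformly to $\gamma_{\theta_1}-\gamma_{\theta_0}$. Meanwhile $f(1)$ and $\int h^2f$ stay bounded. By \ref{H4}(a) and Lemma~\ref{lem:alias}, there is $c>0$ such that $\liminf_nn^{-1}\|A_{n,f}(h)\|_2^2\ge c$ for all small $\epsilon$. Choose $\epsilon$ with $C_1\epsilon^\zeta<c/4$ and combine \eqref{wald} with \eqref{kl}. The unconditional statement follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $A_i=A_n(h_i)$ and $\Delta_n=(2\sqrt n)^{-1}(J(A_i))_{i\le r}$, and note that $A_i(s,s)=d_{n,i}(s)$. Apply Lemma~\ref{lem:clt} to all rational linear combinations of the $h_i$. Polarization gives the limits \eqref{WQ}. Rational vectors suffice in the Cram\'er--Wold device because the second moments of $\Delta_n$ are bounded. Hence
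\[
\Delta_n\xrightarrow{d}\mathcal N(0,Q).
\]
For $z\ne0$, use Lemma~\ref{lem:alias} with $f=f_0$ and $h=\sum_iz_ih_i$. Then $\Gamma=z^\top\nabla_\theta\gamma_{\theta_0}$, and \ref{H4}(b) gives $z^\top Wz>0$.

In Appendix~\ref{app:derivatives} we show that, for a small cube $U$ centered at $\theta_0$,
\begin{equation}\label{taylor}
\begin{gathered}
n^{-1/2}\nabla K_n(\theta_0)=-2\Delta_n+o_p(1),\qquad n^{-1}\nabla^2K_n(\theta_0)=2W+o_p(1),\\
\max_{|\beta|=3}\sup_{\theta\in U}|\partial^\beta K_n(\theta)|=O_p(n).
\end{gathered}
\end{equation}
By Proposition~\ref{prop:cons}, $\hat\theta_n$ lies in the interior of $U$ with probability tending to one, and then $\nabla K_n(\hat\theta_n)=0$. Taylor's formula and \eqref{taylor} give
\[
(2W+o_p(1))\sqrt n(\hat\theta_n-\theta_0)=2\Delta_n+o_p(1).
\]
Thus $\sqrt n(\hat\theta_n-\theta_0)=W^{-1}\Delta_n+o_p(1)$, which proves (i) conditionally on $\tau$. The claim on the Hessian also follows from \eqref{taylor}. Given $\tau$, the index $N(T)$ is nonrandom and tends to infinity, so (ii) is immediate. Integrating over $\tau$ gives the unconditional statements.
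\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lan}]
The law of $\tau$ does not depend on $\theta$. The log-likelihood ratio is therefore $-\frac12$ times the increment of $K_n$, computed with the true mean. The relations \eqref{taylor} also hold for this version of $K_n$, and Taylor's formula gives the first expansion. The second was just proved. Regularity and efficiency follow from Le Cam's third lemma and the convolution theorem \citep[Chapters 6 and 8]{vdV}.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The efficiency of Gaussian maximum likelihood under long memory carries over from equidistant to renewal sampling, subject only to a mild condition on small gaps and to the necessary condition \ref{H4}. The proofs use the independence of the gaps only through the strong law for functions of finitely many consecutive gaps. By the ergodic theorem they apply without change to any strictly stationary mixing sequence of gaps independent of $L$.

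Some questions remain. We have no closed formula for $W$, although Theorem~\ref{thm:main} shows how to estimate it. For noise with jumps we make no claim of efficiency. We also have not determined the limit law of the unthinned estimator when \ref{H5} fails. The example in Section~\ref{sec:main} shows that its rate can then be slower than $\sqrt n$.

\appendix

\section{Derivatives of the contrast}\label{app:derivatives}

We prove \eqref{taylor}. By \ref{H3} there is a cube $U\subset\Theta$ centered at $\theta_0$ on which $(f_0/f_\theta)^2\le e^{\delta\lambda}$. For $\theta\in U$ write $\Sigma_\theta=\Sigma_n(f_\theta)$, $\Pi=\Pi_{f_\theta}$ and
\[
A_\beta=A_{n,f_\theta}(\partial^\beta f_\theta/f_\theta),\qquad B_\theta=A_{n,f_\theta}(f_0/f_\theta)=\Sigma_\theta^{-1/2}\Sigma\,\Sigma_\theta^{-1/2}.
\]
Since $|\partial^\beta f_\theta|\le C\lambda^{|\beta|}f_\theta$, the bound \eqref{envelope} allows differentiation of $\Sigma_\theta$ under the integral. By \eqref{jensen} and \eqref{expmom}, uniformly on $U$,
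\begin{equation}\label{schatten}
\|A_\beta\|_l\le C_{\beta,l}\,n^{1/l}\quad(l\ge1),\qquad\|B_\theta\|_2\le C\sqrt n .
\end{equation}

If the columns of $E$ form a basis of $\one^\perp$, then $\Omega(f_\theta)=E(E^\top\Sigma_\theta E)^{-1}E^\top$. Hence $\partial_i\Omega=-\Omega(\partial_i\Sigma_\theta)\Omega$. Every derivative of $K_n$ of positive order is therefore a fixed linear combination of terms
\[
\tr(A_{\beta_1}\cdots A_{\beta_l})\quad\text{and}\quad\xi^\top D\xi,\qquad D=\Pi A_{\beta_1}\Pi\cdots A_{\beta_l}\Pi,\quad\xi=\Sigma_\theta^{-1/2}\mathbf Y .
\]
By \eqref{schatten} and H\"older's inequality for Schatten norms, the traces are $O(n)$ and $\|D\|_2=O(\sqrt n)$. The vector $\xi$ has covariance matrix $B_\theta$. Diagonalizing the symmetric part of $D$ gives
\[
\E_\tau|\xi^\top D\xi|\le\|D\|_2\|B_\theta\|_2\le Cn .
\]
Thus $\sup_{U}\E_\tau|\partial^\beta K_n|\le C_\beta n$ for every $\beta\ne0$. As in \citet{Yoshida}, we move the supremum inside by Sobolev's inequality, here in the form
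\[
\sup_U|H|\le C\sum_{\beta\in\{0,1\}^r}\int_U|\partial^\beta H| .
\]
Applied to the third derivatives of $K_n$, it gives the last claim in \eqref{taylor}.

At $\theta=\theta_0$ we have $\xi=\mathbf Z$. With $A_{ij}=A_n(\partial_i\partial_jf_{\theta_0}/f_0)$,
\begin{align*}
\partial_iK_n&=\tr A_i-\mathbf Z^\top\Pi A_i\Pi\mathbf Z,\\
\partial_i\partial_jK_n&=\tr A_{ij}-\tr(A_iA_j)+\mathbf Z^\top\Pi(A_i\Pi A_j+A_j\Pi A_i-A_{ij})\Pi\mathbf Z .
\end{align*}
By \eqref{schatten} with $l=8$, each $A_\beta$ has operator norm $O(n^{1/8})$. Replacing $\Pi$ by $\Id$ changes the matrices of these quadratic forms by terms of bounded rank and norm $O(n^{1/4})$. Hence
\begin{align*}
\partial_iK_n&=-J(A_i)+O_p(n^{1/4}),\\
\partial_i\partial_jK_n&=\tr(A_iA_j)+J(A_iA_j+A_jA_i-A_{ij})+O_p(n^{1/4}).
\end{align*}
The term $J(A_iA_j+A_jA_i-A_{ij})$ is $O_p(\sqrt n)$ by Lemma~\ref{lem:var}(i) and \eqref{schatten}. This proves the first two claims. When the mean is known, the same proof applies with $\Pi=\Id$.

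\section{Fractionally integrated CARMA processes}

We prove Corollary~\ref{cor:carfima}. On a small neighborhood of $\Theta$, the density \eqref{carfima} is uniformly comparable to $|u|^{-2d}$ for $|u|\le1$ and to $|u|^{-2(p-q+d)}$ for $|u|\ge1$. As $2|d|<1<2(p-q+d)$, all these densities lie in one class $\F$. We have $\partial_d\log f_\theta=-2\log|u|$, and the other derivatives of $\log f_\theta$ are bounded and continuous. This gives \ref{H3}.

Let $w$ be $f_\theta$ or $z^\top\nabla_\theta f_{\theta_0}$. For $u>0$ it has the form $u^{-2d}(R_1(u)+R_2(u)\log u)$, where $R_1,R_2$ are rational, have no real poles and are $O(u^{-2})$ at infinity. For $t>0$ we can rotate the path in $\int_0^\infty e^{\iu tu}w(u)\,du$ to a ray of small positive argument. On that ray the integrand decays exponentially, so the Fourier transform of $w$ is real analytic on $(0,\infty)$. If $\gamma_\theta-\gamma_{\theta_0}$ or $z^\top\nabla_\theta\gamma_{\theta_0}$ vanishes on the support of $F$, it therefore vanishes identically. It remains to show that $f_\theta=f_0$ implies $\theta=\theta_0$, and that $\sum_iz_ih_i=0$ implies $z=0$.

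The behavior of $f_\theta$ at zero determines $d$, and then its behavior at infinity determines $\sigma$. The zeros and poles of $b(x)b(-x)/(a(x)a(-x))$ in the left half-plane determine $b$ and $a$. This proves the first implication.

For the second, denote derivatives in direction $z$ by a dot. Letting $u\to0$ and then $u\to\infty$ in $\sum_iz_ih_i(u)=0$ gives $\dot d=0$ and $\dot\sigma=0$. The function $H=\dot b/b-\dot a/a$ then satisfies $H(x)+H(-x)=0$. Its poles lie in the open left half-plane, so it has none. Since it vanishes at infinity, $H=0$. Thus $\dot ba=\dot ab$. As $a$ and $b$ are coprime, $\deg\dot a<p$ and $\deg\dot b<q$, we get $\dot a=\dot b=0$. This proves \ref{H4}.

Finally, the CARMA kernel $g_0$ is bounded, vanishes on $(-\infty,0)$ and decays exponentially, which settles the case $d_0=0$. For $d_0>0$ the causal kernel is a constant multiple of $\int_0^t(t-s)^{d_0-1}g_0(s)\,ds$ on $t\ge0$ \citep{BM}. This is $O((1+t)^{d_0-1})$, so \ref{H1} holds.

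\section{Discrete time}

We prove Theorem~\ref{thm:discrete}. Conditions \eqref{high}, \ref{H1} and \ref{H5} and the bounds \eqref{mv} and \eqref{eig} enter only through Lemmas~\ref{lem:mean}--\ref{lem:clt}. These lemmas are obtained as follows.

In Lemma~\ref{lem:mean}, take for $\chi$ the indicator of $\{\tau_1,\dots,\tau_n\}$, so that $\int_{-\pi}^\pi|\hat\chi|^2=2\pi n$. Read $|u+v|$ as the distance to $2\pi\Z$. The first half of the proof then covers all of $[-\pi,\pi]$. In Lemma~\ref{lem:alias}, Parseval's identity replaces \eqref{mv}.

Formula \eqref{var} holds with a sum over $s\in\Z$, where now $c_4$ may be negative. Since $\sum_sA(s,s)^2\le\|A\|_2^2$, we have $\E_\tau J(A)^2\le(2+|c_4|)\|A\|_2^2$ for every symmetric operator of finite rank. This gives Lemma~\ref{lem:var} and makes the separate comparison of diagonals in Lemma~\ref{lem:clt} unnecessary. The approximating symbols in that lemma are taken smooth and periodic.

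In Lemma~\ref{lem:block} only the estimate of $t_1$ changes. For $\rho>0$ let $D=\{u:f_0(u)<\rho\}$. Then
\[
\Sigma_m(f_0)\succeq\rho\,(2\pi\,\Id-\Sigma_m(1_D)),\qquad\tr\Sigma_m(1_D)=m|D| .
\]
So at most $m|D|/\pi$ eigenvalues of $\Sigma_m(f_0)$ lie below $\pi\rho$. Splitting $P^{(1)}$ along the eigenvectors gives
\[
t_1\le\frac{m|D|}{\pi}+\frac1{\pi\rho}\sum_{j=1}^m\bigl(G(\tau_j)+G(\tau_m-\tau_j)\bigr).
\]
Since $|D|\to0$ as $\rho\to0$, we again obtain $\E t_1/m\to0$. Section~\ref{sec:estimator} and Appendix~\ref{app:derivatives} now apply unchanged.

\end{document}
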